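\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cq}{\mathsf{c}_q}
\newcommand{\Lphi}{\mathcal{L}_\phi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SO}{\mathrm{SO}(d)}

\begin{document}
\title[A short proof of the optimal rate for fast diffusion]
{A short proof of the optimal convergence rate for fast diffusion in thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi, Ikoma and Maekawa recently determined the optimal exponential rate at
which rescaled solutions of the fast diffusion equation in a thin annulus
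approach a least-energy profile. We give a short proof of their result. The rate
follows from the exact dissipation law of a modified energy and an unweighted
gradient inequality. No relative error estimate, singular weight or
time-dependent eigenvalue problem is needed, and the argument covers all
Morse--Bott profiles, including sign-changing ones, in arbitrary bounded domains.
Optimality is obtained by rotating a perturbed solution onto the prescribed
profile. The kernel of the linearized operator is identified without a profile
decomposition.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The study of fast diffusion near extinction in a bounded domain
$\Omega\subset\R^d$ goes back to Berryman and Holland~\cite{BH}. The problem is
\begin{equation}\label{u}
\partial_t(|u|^{q-2}u)=\Delta u \ \mbox{ in } \Omega\times(0,\infty),\qquad
u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_0,
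\end{equation}
where, throughout, $2<q<2^*:=2d/(d-2)_+$ and $u_0\in H^1_0(\Omega)\setminus\{0\}$.
With $\cq:=(q-1)/(q-2)$, the basic qualitative result reads as follows.

\begin{theorem}[Extinction and asymptotic profiles~\cite{BH,AK}]\label{T:ap}
The energy solution $u$ of \eqref{u} vanishes at a finite time
$t_*=t_*(u_0)>0$. Along some sequence $t_n\nearrow t_*$, the functions
$(t_*-t_n)^{-1/(q-2)}u(t_n)$ converge in $H^1_0(\Omega)$ to a nontrivial solution
of
\begin{equation}\label{ell}
-\Delta\phi=\cq|\phi|^{q-2}\phi \ \mbox{ in } \Omega,\qquad
\phi=0 \ \mbox{ on } \partial\Omega.
\end{equation}
\end{theorem}

In the time variable $s=\log(t_*/(t_*-t))$, the function
$v(s)=(t_*-t)^{-1/(q-2)}u(t)$ solves
\begin{equation}\label{v}
\partial_s(|v|^{q-2}v)=\Delta v+\cq|v|^{q-2}v=-J'(v) \ \mbox{ in } H^{-1}(\Omega),
\qquad v(0)=v_0,
\end{equation}
where
\[
J(w):=\frac12\int_\Omega|\nabla w|^2\,\dd x-\frac{\cq}{q}\int_\Omega|w|^q\,\dd x
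\quad\mbox{ for } w\in H^1_0(\Omega).
\]
The data arising in this way form the phase set
\[
\mathcal X:=\{t_*(u_0)^{-1/(q-2)}u_0\colon u_0\in H^1_0(\Omega)\setminus\{0\}\}.
\]
Let $d_J>0$ be the minimum of $J$ over the nontrivial solutions of \eqref{ell}.
The solutions attaining it are called \emph{least-energy solutions}. They have
one sign and minimize the quotient $\|\nabla w\|_{L^2}/\|w\|_{L^q}$.

For a nontrivial solution $\phi$ of \eqref{ell}, put
$\Lphi:=-\Delta-\cq(q-1)|\phi|^{q-2}$ and let $\nu_1\le\nu_2\le\cdots$ be the
eigenvalues, repeated according to multiplicity, of
\begin{equation}\label{ev}
\Lphi\xi=\nu|\phi|^{q-2}\xi,\qquad \xi\in H^1_0(\Omega).
\end{equation}
If $\nu_k$ is the least positive one, linearization predicts that solutions
converging to $\phi$ do so at the rate $\e^{-\lambda s}$, where
\begin{equation}\label{lambda}
\lambda:=\frac{\nu_k}{q-1}.
\end{equation}

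For \emph{nondegenerate} profiles, that is, when $\ker\Lphi=\{0\}$, Bonforte and
Figalli~\cite{BF} confirmed this prediction for nonnegative solutions by an
entropy method, and Akagi~\cite{A23} gave a proof by an energy method. Akagi and
Maekawa~\cite{AM} removed the assumptions on the sign and on the boundary, and
showed that the rate is optimal for least-energy profiles. Degenerate profiles
were treated by Choi, McCann and Seis~\cite{CMS}. For nonnegative solutions in
smooth domains they proved a dichotomy between the rate $\e^{-\lambda s}$ and
algebraic or slower decay, and they excluded the latter under a condition of
Morse--Bott type. Their tools are parabolic smoothing estimates for the relative
error $v/\phi-1$ and ODE lemmas of Merle--Zaag type. See also~\cite{KY} for the
critical equation in $\R^d$.

Degeneracy occurs naturally in the annuli
\[
A_R:=\{x\in\R^d\colon R<|x|<R+1\},\qquad d\ge2,
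\]
because their least-energy solutions are nonradial for large $R$
(see~\cite{Cof,Li}). Akagi, Ikoma and Maekawa~\cite{AIM} determined the optimal
rate in this setting under the following hypothesis.
\begin{enumerate}
\item[(A)] There is $R_0>0$ such that $\dim\ker\Lphi=d-1$ whenever $R\ge R_0$ and
$\phi$ is a positive least-energy solution of \eqref{ell} in $A_R$.
\end{enumerate}
They reduced it to a condition on the strip $S:=\R^{d-1}\times(0,1)$.
\begin{enumerate}
\item[(S)] For each least-energy solution $w\in H^1_0(S)$ of
$-\Delta w=|w|^{q-2}w$, the kernel of $-\Delta-(q-1)|w|^{q-2}$ in $H^1_0(S)$ has
dimension $d-1$.
\end{enumerate}

Our aim is to give short proofs of their results. The five statements below
correspond to Proposition~1.2, Theorem~1.5, Corollary~1.6, Theorem~1.7 and
Corollary~1.8 of~\cite{AIM}, some in a slightly stronger form. No result proved
in that paper is used.

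\begin{proposition}[Kernel in thin annuli]\label{P:ker}
For $d\ge2$, condition {\rm(S)} implies {\rm(A)}.
\end{proposition}

As recalled in~\cite{AIM}, condition (S) holds for $d=2$ and all $q>2$
by~\cite[Lemma~5]{Dan}, and for $d\ge3$ and $q$ close to $2^*$
by~\cite[Propositions~B.1 and~C.1]{DY}. We need these two facts only in
Corollary~\ref{C:final}.

\begin{theorem}[Convergence rate in thin annuli]\label{T:rate}
Assume {\rm(A)} and let $\Omega=A_R$ with $R\ge R_0$. Let $\phi$ be a
least-energy solution of \eqref{ell}. Then $k=d+1$, and every energy solution $v$
of \eqref{v} converging to $\phi$ in $H^1_0(A_R)$ satisfies, for some $C\ge0$,
\begin{equation}\label{rate}
\|v(s)-\phi\|_{H^1_0(A_R)}\le C\exp\Big(-\frac{\nu_{d+1}}{q-1}s\Big)
\quad\mbox{ for } s\ge0.
\end{equation}
\end{theorem}

This is a special case of Theorem~\ref{T:MB}, which concerns Morse--Bott profiles
in any bounded domain and contains~\cite[Theorem~5.1]{AIM}.

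\begin{corollary}[Uniform estimate near a profile]\label{C:rate}
Let $\Omega$ and $\phi$ be as in Theorem~{\rm\ref{T:rate}}. There are
$\delta,C>0$ such that, for each $v_0\in\mathcal X$ with
$\|v_0-\phi\|_{H^1_0(A_R)}<\delta$, the solution of \eqref{v} satisfies
\[
\|v(s)-\phi\circ\Phi\|_{H^1_0(A_R)}
\le C\big(J(v_0)-J(\phi)\big)^{1/2}\e^{-\lambda s}\quad\mbox{ for } s\ge0
\]
with some $\Phi\in\SO$. If $v(s)\to\phi$, one can take $\Phi$ to be the identity.
\end{corollary}

\begin{theorem}[Optimality]\label{T:opt}
Let $\Omega$ and $\phi$ be as in Theorem~{\rm\ref{T:rate}}, with $\phi>0$. There
are a nonnegative $\bar u_0\in H^1_0(A_R)\setminus\{0\}$ and $c_1,c_2,c_3>0$ such
that the solution $\bar v$ of \eqref{v} starting from
$t_*(\bar u_0)^{-1/(q-2)}\bar u_0$ satisfies
\[
c_1\e^{-\lambda s}
\le\Big(\int_{A_R}|\bar v(s)-\phi|^2\phi^{q-2}\,\dd x\Big)^{1/2}
\le c_2\|\bar v(s)-\phi\|_{H^1_0(A_R)}\le c_3\e^{-\lambda s}
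\]
for all $s\ge0$, where $\lambda=\nu_{d+1}/(q-1)$.
\end{theorem}

\begin{corollary}[Data of nearly least energy]\label{C:final}
Let $d=2$, or let $d\ge3$ and $q$ be close to $2^*$. Let $\Omega=A_R$ with $R$
large. There is $\delta_0>0$ such that each solution of \eqref{v} with
$v_0\in\mathcal X$ and $J(v_0)<d_J+\delta_0$ satisfies \eqref{rate} for some
least-energy solution $\phi$ and some $C\ge0$. The rate is optimal as in
Theorem~{\rm\ref{T:opt}}.
\end{corollary}

The simplification comes from the choice of the Lyapunov functional. The proofs
in~\cite{A23,AM,AIM} differentiate $J$ along the flow. Its dissipation is
$(q-1)^{-1}\int|J'(v)|^2|v|^{2-q}\,\dd x$, and much of the work goes into the
singular weight $|v|^{2-q}$. This weight is either compared with a stationary one
by a quantitative relative error estimate, or built into a time-dependent
spectral problem. We differentiate instead
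\begin{equation}\label{E}
E(w):=J(w)-\frac12\|J'(w)\|_{H^{-1}(\Omega)}^2,
\end{equation}
whose dissipation is exactly $\cq\|J'(v)\|_{H^{-1}}^2$. Near a Morse--Bott
profile, Taylor's formula gives
\[
J(w)-J(\phi)\le\Big(\frac12+\frac{\cq}{2\lambda}+o(1)\Big)\|J'(w)\|_{H^{-1}}^2 .
\]
The correction in \eqref{E} cancels the term $\frac12$, so that
$E(v(s))-J(\phi)$ decays with the sharp exponent $2\lambda$.

Both ingredients have antecedents, and our contribution is to combine them. Up to
a constant factor, $E$ is the functional of the classical $H^{-1}$ gradient flow
formulation of \eqref{v} (cf.~\cite{Bre}). To our recollection, a functional of
this form also occurs in the construction of faster decaying solutions
in~\cite{AM}. Its Sobolev-critical analogue, and the completion of the square
behind \eqref{E}, appear in~\cite{Dol,DJ}. For nondegenerate profiles, the
unweighted gradient inequality with the above constant is
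in~\cite[\S\S2--3]{A23}, where it is paired with the dissipation of $J$ and gives
a smaller exponent. Expanding around a nearby critical point is the usual way to
handle a Morse--Bott kernel (cf.~\cite{FM,KY,AIM}). The scalar equation used for
the lower bound in Section~\ref{S:opt} is an idea of~\cite{AM}.

\medskip\noindent
{\bf Structure of the paper.} Section~\ref{S:ker} proves
Proposition~\ref{P:ker}. In Section~\ref{S:MB} we check the Morse--Bott condition
in annuli and compute the dissipation of $E$. Section~\ref{S:GI} contains the
gradient inequality, Section~\ref{S:pf} the upper bounds, and
Section~\ref{S:opt} the lower bound. The general rate theorem needs only
\S\ref{Ss:pre}, Lemmas~\ref{L:E} and~\ref{L:GI}, and Proposition~\ref{P:loc}. The
application to domain perturbations in~\cite[\S7]{AIM} is not revisited.

\medskip\noindent
{\bf Notation.} We write $(w,z):=\int\nabla w\cdot\nabla z\,\dd x$ and
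$\|w\|:=(w,w)^{1/2}$. The $L^p$ norm is $\|\cdot\|_p$, and $q':=q/(q-1)$.
Functions in $H^1_0$ are extended by zero. The standard basis of $\R^d$ is
$e_1,\dots,e_d$. The letter $C$ stands for constants that may change between
occurrences.

\section{The kernel of the linearized operator in annuli}\label{S:ker}

Let $\phi>0$ solve \eqref{ell} in $A_R$. Elliptic regularity gives
$\phi\in C^2(\overline{A_R})$, so the map $\Phi\mapsto\phi\circ\Phi$ is $C^1$ from
$\SO$ to $H^1_0(A_R)$. Differentiating $J'(\phi\circ\Phi)=0$ at the identity, we
obtain
\[
V_\phi:=\mathrm{span}\{x_j\partial_i\phi-x_i\partial_j\phi\colon 1\le i<j\le d\}
\subset\ker\Lphi .
\]

\begin{lemma}[Rotational derivatives]\label{L:rot}
If $\phi$ is nonradial, then $\dim V_\phi\ge d-1$.
\end{lemma}

\begin{proof}
At some point $x_0$, a derivative of $\phi$ tangent to the sphere is nonzero.
Choose orthonormal coordinates in which $x_0=|x_0|e_d$ and
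$\alpha:=\partial_1\phi(x_0)\ne0$. The functions
$z_j:=x_j\partial_1\phi-x_1\partial_j\phi$, $2\le j\le d$, satisfy
\[
z_j(x_0)=\alpha|x_0|\delta_{jd}\quad(2\le j\le d),\qquad
\partial_iz_j(x_0)=\alpha\delta_{ij}\quad(2\le i,j\le d-1).
\]
If $\sum_ja_jz_j=0$, the first relation gives $a_d=0$, and the second then gives
$a_i=0$ for $2\le i\le d-1$.
\end{proof}

We shall use Lions' lemma~\cite[Lemma~I.1]{Lio}: if $(u_n)$ is bounded in
$H^1(\R^d)$ and $\sup_x\|u_n\|_{L^2(B_1(x))}\to0$, then $\|u_n\|_q\to0$.

\begin{proof}[Proof of Proposition~{\rm\ref{P:ker}}]
Let $R_n\to\infty$ and let $\phi_n>0$ be least-energy solutions in $A_{R_n}$. It
suffices to show that $\dim\ker\mathcal L_{\phi_n}=d-1$ along a subsequence, so we
pass to subsequences freely.

For a domain $U$, put
$\sigma(U):=\inf\{\|u\|^2\colon u\in H^1_0(U),\ \|u\|_q=1\}$. A nontrivial
solution $u\in H^1_0(U)$ of $-\Delta u=|u|^{q-2}u$ satisfies $\|u\|^2=\|u\|_q^q$.
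Hence $\|u\|_q^{q-2}\ge\sigma(U)$, and equality implies that $u$ has least
energy. The functions $u_n:=\cq^{1/(q-2)}\phi_n$ solve this equation in
$A_{R_n}$, with $\|u_n\|_q^{q-2}=\sigma(A_{R_n})$ and
$\mathcal L_{\phi_n}=-\Delta-(q-1)u_n^{q-2}$.

\emph{Step 1: Convergence to the strip.} Set $S_n:=A_{R_n}-R_ne_d$. A compact
subset of $S$ lies in $S_n$ for large $n$, and a compact subset of
$\R^d\setminus\overline S$ is disjoint from $S_n$ for large $n$. The first fact
gives $\limsup\sigma(A_{R_n})\le\sigma(S)$. The second shows that weak
$H^1(\R^d)$ limits of functions in $H^1_0(S_n)$ belong to $H^1_0(S)$. Moreover,
Poincar\'e's inequality on radial segments yields
\begin{equation}\label{Poin}
\|u\|_{H^1(\R^d)}\le C\|u\|\quad\mbox{ for } u\in H^1_0(A_R),\ R\ge1,
\end{equation}
with $C$ independent of $R$. By Sobolev's inequality,
$\inf_{R\ge1}\sigma(A_R)>0$.

Thus $(u_n)$ is bounded in $H^1(\R^d)$ and $\|u_n\|_q$ stays away from zero. By
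Lions' lemma, the $L^2$ norm of $u_n$ on a suitable unit ball stays away from
zero. After rotating $u_n$, we may assume that this ball lies in $B_3(R_ne_d)$.
Then $w_n:=u_n(\cdot+R_ne_d)$ converges weakly in $H^1(\R^d)$ and strongly in
$L^q_{\rm loc}$ to a nontrivial solution $w\ge0$ in $H^1_0(S)$. Consequently,
\[
\sigma(S)\le\|w\|_q^{q-2}\le\liminf\|w_n\|_q^{q-2}
\le\limsup\|w_n\|_q^{q-2}\le\sigma(S).
\]
So $w$ has least energy, and $w_n\to w$ strongly in $L^q(\R^d)$ by uniform
convexity.

\emph{Step 2: Lower bound.} A radial $u_n$ has the same $L^q$ norm on the two
balls $B_\ell(\pm R_ne_d)$. If infinitely many $u_n$ were radial, we would get
$\int_{B_\ell(0)}w^q\le\frac12\int w^q$ for every $\ell$, which is absurd.
Lemma~\ref{L:rot} therefore gives $\dim\ker\mathcal L_{\phi_n}\ge d-1$ for large
$n$.

\emph{Step 3: Upper bound.} Suppose that, along a subsequence, the kernel
contains $d$ functions which are orthonormal for $(\cdot,\cdot)$. By
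\eqref{Poin}, their translates $z_n^1,\dots,z_n^d\in H^1_0(S_n)$ converge weakly
in $H^1(\R^d)$ and a.e.\ to solutions $z^i\in H^1_0(S)$ of
$-\Delta z=(q-1)w^{q-2}z$. Since $w_n^{q-2}\to w^{q-2}$ strongly in $L^{q/(q-2)}$
and $z_n^iz_n^j\to z^iz^j$ weakly in $L^{q/2}$,
\[
\delta_{ij}=(z_n^i,z_n^j)=(q-1)\int w_n^{q-2}z_n^iz_n^j\,\dd x
\ \longrightarrow\ (q-1)\int w^{q-2}z^iz^j\,\dd x .
\]
Hence $z^1,\dots,z^d$ are linearly independent, contrary to (S).
\end{proof}

\section{Morse--Bott condition and the modified energy}\label{S:MB}

\subsection{Preliminaries}\label{Ss:pre}
Let $\Omega$ be any bounded domain. Define maps of $H^1_0(\Omega)$ into itself by
\[
N(w):=(-\Delta)^{-1}(|w|^{q-2}w),\qquad F(w):=w-\cq N(w).
\]
Then $F$ is the gradient of $J$, and $\|F(w)\|=\|J'(w)\|_{H^{-1}(\Omega)}$.

Energy solutions of \eqref{v} exist and are unique for all data in
$H^1_0(\Omega)$. We use the following standard properties (see~\cite{AK,A16}
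and~\cite[\S2]{AM}). The map $v:[0,\infty)\to H^1_0(\Omega)$ is weakly
continuous, hence locally bounded. The function $J(v(s))$ is nonincreasing. The
map $N(v(s))$ is locally Lipschitz in $H^1_0(\Omega)$, and \eqref{v} reads
\begin{equation}\label{flow}
\frac{\dd}{\dd s}N(v)=-F(v)\quad\mbox{ for a.e. } s>0.
\end{equation}
In Section~\ref{S:opt} we also use the comparison principle for \eqref{u}:
ordered data give ordered solutions (see~\cite{Vaz}).

The map $N$ is compact and of class $C^1$, with
$(N'(w)z,\zeta)=(q-1)\int|w|^{q-2}z\zeta\,\dd x$. Put $\rho:=\min\{q-2,1\}$. On
bounded sets, H\"older's and Sobolev's inequalities give
\begin{equation}\label{Hol}
\|F'(w_1)-F'(w_2)\|\le C\big\||w_1|^{q-2}-|w_2|^{q-2}\big\|_{q/(q-2)}
\le C\|w_1-w_2\|^\rho .
\end{equation}
Fix a nontrivial solution $\phi$ of \eqref{ell} and let
$L:=F'(\phi)=(-\Delta)^{-1}\Lphi$. For $\|w-\phi\|\le1$ we then have
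\begin{equation}\label{Tay}
\|F(w)-L(w-\phi)\|\le C\|w-\phi\|^{1+\rho},\qquad
|J(w)-J(\phi)|\le C\|w-\phi\|^2 .
\end{equation}
The operator $L$ is self-adjoint and differs from the identity by a compact
operator. Its spectrum consists of $1$ and the numbers $\nu_j/\mu_j$, where
$\mu_j:=\nu_j+\cq(q-1)>0$. The least positive point of the spectrum is
$\kappa:=\nu_k/\mu_k$, and \eqref{lambda} gives
\begin{equation}\label{kappa}
\frac1\kappa=1+\frac{\cq}{\lambda}.
\end{equation}

\subsection{Morse--Bott condition}
The following is the hypothesis of~\cite{AIM}, without the requirement of
positivity.
\begin{enumerate}
\item[(MB)] There is a connected $C^1$ submanifold $\M_\phi\ni\phi$ of
$H^1_0(\Omega)$, consisting of solutions of \eqref{ell}, whose tangent space at
$\phi$ is $\ker\Lphi$.
\end{enumerate}
Since $F=0$ on $\M_\phi$, the functional $J$ is constant there.

\begin{proposition}[Least-energy profiles in annuli]\label{P:MB}
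Let $\phi$ be a least-energy solution in $A_R$ with $\dim\ker\Lphi=d-1$. Then
$k=d+1$, and {\rm(MB)} holds with $\M_\phi=\{\phi\circ\Phi\colon\Phi\in\SO\}$.
\end{proposition}

\begin{proof}
We may assume $\phi>0$. We have $L\phi=-(q-2)\phi$, while the second variation of
$\|w\|^2/\|w\|_q^2$ at its minimizer $\phi$ gives $(Lz,z)\ge0$ for $z\perp\phi$.
So there is exactly one negative eigenvalue, and $k=d+1$.

The map $\Phi\mapsto\phi\circ\Phi$ induces an injective $C^1$ immersion of the
quotient of $\SO$ by the stabilizer of $\phi$. This quotient is compact and
connected, so $\M_\phi$ is a connected $C^1$ submanifold. Its tangent space at
$\phi$ is $V_\phi$. If $\phi$ is nonradial, Lemma~\ref{L:rot} shows that
$V_\phi=\ker\Lphi$.

It remains to exclude a radial $\phi=\phi(r)$. In that case the kernel splits
according to spherical harmonics, and each positive degree that occurs
contributes at least $d$ dimensions. Hence the kernel contains a radial $z\ne0$.
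It is a second radial eigenfunction of \eqref{ev}, so by Sturm's theorem it has
exactly one zero in $(R,R+1)$. Thus $z'(R)z'(R+1)>0$. By the scaling invariance
of the equation in \eqref{ell}, the function $\zeta:=r\phi'+\frac2{q-2}\phi$
solves the same linear ODE as $z$. Therefore $r^{d-1}(z'\zeta-z\zeta')$ is
constant. At both endpoints it equals $r^dz'\phi'$, which is impossible because
$\phi'(R)>0>\phi'(R+1)$.
\end{proof}

\subsection{The modified energy}
By \eqref{E}, $E=J-\frac12\|F\|^2$. This functional is continuous on
$H^1_0(\Omega)$ and agrees with $J$ at solutions of \eqref{ell}.

\begin{lemma}[Dissipation law]\label{L:E}
For every energy solution $v$ of \eqref{v}, the function $E(v(s))$ is locally
Lipschitz, and
\[
\frac{\dd}{\dd s}E(v(s))=-\cq\|F(v(s))\|^2\quad\mbox{ for a.e. } s>0.
\]
\end{lemma}

\begin{proof}
Put $y:=N(v)$ and $\Theta:=\frac1{q'}\|v\|_q^q$. Since $(y,v)=\|v\|_q^q$,
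expanding $\|v-\cq y\|^2$ gives $E(v)=\cq\Theta-\frac12\cq^2\|y\|^2$. By Young's
inequality, $(y(t),v(s))\le\Theta(t)+\frac1q\|v(s)\|_q^q$, that is,
\[
\Theta(t)-\Theta(s)\ge\big(y(t)-y(s),v(s)\big)\quad\mbox{ for all } s,t\ge0.
\]
Exchanging $s$ and $t$, we see that $\Theta$ is locally Lipschitz. Dividing by
$t-s$ and letting $t\to s$ from both sides, we find $\Theta'=(y',v)$ a.e. Hence
$\frac{\dd}{\dd s}E(v)=\cq(y',v-\cq y)=-\cq\|F(v)\|^2$ by \eqref{flow}.
\end{proof}

\section{An unweighted gradient inequality}\label{S:GI}

\begin{lemma}[Gradient inequality under the Morse--Bott condition]\label{L:GI}
Assume {\rm(MB)}. There are $r,K>0$ such that
\begin{equation}\label{GI}
J(w)-J(\phi)\le\Big(\frac1{2\kappa}+K\|w-\phi\|^\rho\Big)\|F(w)\|^2
\quad\mbox{ whenever } \|w-\phi\|\le r.
\end{equation}
Moreover, every solution of \eqref{ell} in this ball belongs to $\M_\phi$.
\end{lemma}

\begin{proof}
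Let $P$ be the orthogonal projection onto $\ker L$. The differential of
$P|_{\M_\phi}$ at $\phi$ is the identity. By the inverse function theorem, for
each $w$ near $\phi$ there is $m\in\M_\phi$ with $Pm=Pw$ and
$\|m-\phi\|\le C\|w-\phi\|$. Put $f:=w-m$ and $\eta:=\|w-\phi\|^\rho$.

By \eqref{Hol}, $\|F'-L\|\le C\eta$ on the segment from $m$ to $w$. As $F(m)=0$
and $J(m)=J(\phi)$, Taylor's formula gives
\[
\|F(w)-Lf\|\le C\eta\|f\|,\qquad
J(w)-J(\phi)\le\frac12(Lf,f)+C\eta\|f\|^2 .
\]
Since $f\perp\ker L$, we have $\|f\|\le C\|Lf\|$. For small $r$, the first
estimate therefore implies
\[
\|f\|\le C\|F(w)\|,\qquad \|Lf\|\le(1+C\eta)\|F(w)\| .
\]
Finally, $(Lf,f)\le\kappa^{-1}\|Lf\|^2$, because $\tau\le\tau^2/\kappa$ on the set
$(-\infty,0]\cup[\kappa,\infty)$, which contains the spectrum of $L$. This proves
\eqref{GI}. If $F(w)=0$, then $f=0$, so $w=m\in\M_\phi$.
\end{proof}

\section{Proofs of Theorem~\ref{T:rate} and Corollary~\ref{C:rate}}\label{S:pf}

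We prove the rate in the following general form.

\begin{theorem}[Convergence rate for Morse--Bott profiles]\label{T:MB}
Let $\Omega$ be a bounded domain and let $\phi$ be a nontrivial solution of
\eqref{ell} satisfying {\rm(MB)}. Let $v$ be an energy solution of \eqref{v} with
$v(s_n)\to\phi$ in $H^1_0(\Omega)$ for some $s_n\to\infty$. Then there is $C\ge0$
such that $\|v(s)-\phi\|\le C\e^{-\lambda s}$ for all $s\ge0$.
\end{theorem}

This theorem and Corollary~\ref{C:rate} both follow from one local statement.

\begin{proposition}[Local exponential estimates]\label{P:loc}
Assume {\rm(MB)}. There are $\delta,C>0$ with the following property. Let $v$ be
an energy solution of \eqref{v} such that
\begin{equation}\label{hyp}
\|v_0-\phi\|<\delta\qquad\mbox{and}\qquad E(v(s))\ge J(\phi)\ \mbox{ for all } s\ge0,
\end{equation}
and put $h_0:=J(v_0)-J(\phi)$. Then
\begin{enumerate}
\item[\rm(i)] there is $\psi\in\M_\phi$ with
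$\|v(s)-\psi\|\le Ch_0^{1/2}\e^{-\lambda s/2}$ for $s\ge0$\/{\rm;}
\item[\rm(ii)] if $\psi=\phi$, then $\|v(s)-\phi\|\le Ch_0^{1/2}\e^{-\lambda s}$
for $s\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K_1:=2\lambda K/\cq$ and decrease $r$ in Lemma~\ref{L:GI} so that
$K_1r^\rho\le\frac12$. The constants below do not depend on $v$, on
$\delta\le1$, or on the time $T$. Write
\[
h(s):=J(v(s))-J(\phi),\qquad D(s):=\|F(v(s))\|,\qquad I:=h-\tfrac12D^2 .
\]
Then $h$ is nonincreasing, $I\ge0$ by \eqref{hyp}, and $I'=-\cq D^2$ by
Lemma~\ref{L:E}. In particular, by \eqref{Tay},
\begin{equation}\label{D0}
D(s)^2\le2h(s)\le2h_0\le C\delta^2\quad\mbox{ for all } s\ge0.
\end{equation}
Since $v=F(v)+\cq N(v)$, equation \eqref{flow} gives
\begin{equation}\label{len}
\|v(t)-v(s)\|\le D(t)+D(s)+\cq\int_s^tD\,\dd\tau\quad\mbox{ for } 0\le s\le t.
\end{equation}

\emph{Step 1: Decay near $\phi$.} Let $T\in[0,\infty]$ be maximal such that
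$\|v-\phi\|\le r$ on $[0,T)$. Put $\eta(s):=\|v(s)-\phi\|^\rho$. On $[0,T)$,
\eqref{GI} and \eqref{kappa} give $I\le\frac{\cq}{2\lambda}(1+K_1\eta)D^2$, and
so
\[
I'\le-\frac{2\lambda}{1+K_1\eta}\,I\le-2\lambda(1-K_1\eta)I\quad\mbox{ a.e.}
\]
As $I(0)\le h_0$, it follows that $I\le h_0\omega^2$ on $[0,T)$, where
\[
\omega(s):=\exp\Big(-\lambda s+\lambda K_1\int_0^s\eta\,\dd\tau\Big)
\le\e^{-\lambda s/2}.
\]
Moreover, $h\le CD^2$ on $[0,T)$ by \eqref{GI}. For $1\le s<T$, the monotonicity
of $h$ therefore yields
\[
D(s)^2\le2h(s)\le2\int_{s-1}^sh\,\dd\tau\le C\int_{s-1}^sD^2\,\dd\tau\le CI(s-1).
\]
Using $\omega(s-1)\le\e^\lambda\omega(s)$ for $s\ge1$, and \eqref{D0} for $s<1$,
we conclude that
\begin{equation}\label{D}
D(s)\le Ch_0^{1/2}\omega(s)\le Ch_0^{1/2}\e^{-\lambda s/2}
\quad\mbox{ for } 0\le s<T.
\end{equation}

\emph{Step 2: Proof of\/ {\rm(i)}.} Suppose $T<\infty$. We apply \eqref{len} with
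$s=0$, using \eqref{D} on $[0,T)$ and \eqref{D0} on $[T,T+1]$. This gives
$\|v(t)-\phi\|\le C\delta$ for all $t\le T+1$. Fix $\delta$ so that
$C\delta\le r$. Then the maximality of $T$ is contradicted, so $T=\infty$.

By \eqref{len} and \eqref{D}, $v(s)$ converges to some $\psi$ with $F(\psi)=0$ and
$\|\psi-\phi\|\le r$. Lemma~\ref{L:GI} gives $\psi\in\M_\phi$. Letting
$t\to\infty$ in \eqref{len}, we obtain
\begin{equation}\label{tail}
\|v(s)-\psi\|\le D(s)+\cq\int_s^\infty D\,\dd\tau,
\end{equation}
and (i) follows from \eqref{D}.

\emph{Step 3: Proof of\/ {\rm(ii)}.} If $\psi=\phi$, then
$\int_0^\infty\eta\,\dd\tau\le C$ by (i). Hence $\omega(s)\le C\e^{-\lambda s}$,
and (ii) follows from \eqref{D} and \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T:MB}}]
By Lemma~\ref{L:E}, $E(v(s))\ge\lim_nE(v(s_n))=J(\phi)$ for all $s$. So
Proposition~\ref{P:loc} applies to $v(s_n+\cdot)$ for a fixed large $n$. The limit
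in (i) must be $\phi$, and (ii) gives the estimate for $s\ge s_n$. On $[0,s_n]$
the solution is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T:rate}}]
Combine Proposition~\ref{P:MB} and Theorem~\ref{T:MB}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{C:rate}}]
Since $v_0\in\mathcal X$, Theorem~\ref{T:ap} provides $s_n\to\infty$ such that
$v(s_n)$ converges to a nontrivial solution of \eqref{ell}. By Lemma~\ref{L:E},
$E(v(s))\ge d_J=J(\phi)$ for all $s$. Propositions~\ref{P:MB}
and~\ref{P:loc}\,(i) now give $v(s)\to\phi\circ\Phi$ for some $\Phi\in\SO$. By (i)
at $s=0$ and \eqref{Tay}, we also have $\|v_0-\phi\circ\Phi\|\le C\|v_0-\phi\|$.
After decreasing $\delta$, we may therefore apply Proposition~\ref{P:loc}\,(ii) to
the solution $v(s)\circ\Phi^{-1}$, which converges to $\phi$.
\end{proof}

\section{Optimality of the rate}\label{S:opt}

We perturb $\phi$ by an arbitrary eigenfunction for $\nu_{d+1}$. The resulting
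solution may converge to a rotation of $\phi$, and we simply rotate it back. For
this reason no symmetry of $\phi$ or of the eigenfunction is needed.

\begin{proof}[Proof of Theorem~{\rm\ref{T:opt}}]
\emph{Step 1: The initial datum.} Choose $\xi$ with $L\xi=\kappa\xi$ and
$\|\xi\|=1$. Since $L\phi=-(q-2)\phi$, we have $(\phi,\xi)=0$. By elliptic
regularity $\xi\in C^1(\overline{A_R})$, so Hopf's lemma gives $|\xi|\le B\phi$
for some $B>0$. For small $\vep>0$, the function $u_{0,\vep}:=\phi+\vep\xi$ thus
satisfies
\[
0<(1-B\vep)\phi\le u_{0,\vep}\le(1+B\vep)\phi .
\]
For $\theta>0$, the solution of \eqref{u} with datum $\theta\phi$ is
$(\theta^{q-2}-t)_+^{1/(q-2)}\phi$. By comparison, $t_*(u_{0,\vep})=1+O(\vep)$.
Hence $v_{0,\vep}:=t_*(u_{0,\vep})^{-1/(q-2)}u_{0,\vep}\in\mathcal X$ satisfies
\[
\|v_{0,\vep}-\phi\|=O(\vep),\qquad (v_{0,\vep}-\phi,\xi)=\vep+O(\vep^2).
\]
By \eqref{Tay}, we obtain $J(v_{0,\vep})-J(\phi)=O(\vep^2)$ and
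\begin{equation}\label{F0}
\|F(v_{0,\vep})\|=O(\vep),\qquad (F(v_{0,\vep}),\xi)=\kappa\vep+o(\vep).
\end{equation}

\emph{Step 2: Rotation.} Let $v_\vep$ solve \eqref{v} with datum $v_{0,\vep}$, and
let $\Phi_\vep$ be given by Corollary~\ref{C:rate}. Then
$\bar v(s):=v_\vep(s)\circ\Phi_\vep^{-1}$ is the rescaled solution associated with
$\bar u_0:=u_{0,\vep}\circ\Phi_\vep^{-1}>0$, and $f:=\bar v-\phi$ satisfies
\begin{equation}\label{up}
\|f(s)\|\le C\vep\e^{-\lambda s}\quad\mbox{ for } s\ge0.
\end{equation}
Restrict $\vep\to0$ to a sequence along which $\Phi_\vep\to\Phi_0$ in $\SO$. By
\eqref{up} at $s=0$, we have $\phi\circ\Phi_0=\phi$. Thus
$\bar\xi:=\xi\circ\Phi_0^{-1}$ is again a unit vector with
$L\bar\xi=\kappa\bar\xi$, and $\bar\xi\circ\Phi_\vep\to\xi$ in $H^1_0(A_R)$. By
rotational invariance and \eqref{F0},
\begin{equation}\label{F1}
(F(\bar v(0)),\bar\xi)=(F(v_{0,\vep}),\bar\xi\circ\Phi_\vep)=\kappa\vep+o(\vep).
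\end{equation}

\emph{Step 3: A scalar equation.} Put
\[
a(s):=\big(N(\bar v(s))-N(\phi),\bar\xi\big),\qquad b(s):=(f(s),\bar\xi),\qquad
g(s):=(F(\bar v(s)),\bar\xi)-\kappa b(s).
\]
By \eqref{Tay} and \eqref{up},
$|g(s)|\le C\vep^{1+\rho}\e^{-(1+\rho)\lambda s}$. In particular, \eqref{F1} gives
$b(0)=\vep+o(\vep)$. Equation \eqref{flow} and the identity
$\cq(N(\bar v)-N(\phi))=f-F(\bar v)$ yield
\[
a'=-\kappa b-g,\qquad \cq a=(1-\kappa)b-g .
\]
Since $\lambda(1-\kappa)=\cq\kappa$ by \eqref{kappa}, we get
$|a'+\lambda a|\le C|g|$. Integration gives
$|\e^{\lambda s}a(s)-a(0)|\le C\vep^{1+\rho}$, and hence
$|\e^{\lambda s}b(s)-b(0)|\le C\vep^{1+\rho}$, for all $s\ge0$. Fixing a
sufficiently small $\vep$ in the sequence, we have
$b(s)\ge\frac\vep2\e^{-\lambda s}$ for all $s\ge0$.

Finally, $-\Delta\bar\xi=\mu_{d+1}\phi^{q-2}\bar\xi$ and
$\int\phi^{q-2}\bar\xi^2\,\dd x=1/\mu_{d+1}$. By the Cauchy--Schwarz inequality,
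\[
\frac\vep2\e^{-\lambda s}\le b(s)=\mu_{d+1}\int_{A_R}f(s)\bar\xi\,\phi^{q-2}\,\dd x
\le\mu_{d+1}^{1/2}\Big(\int_{A_R}f(s)^2\phi^{q-2}\,\dd x\Big)^{1/2}.
\]
This is the first inequality of the theorem. The second follows from H\"older's
and Sobolev's inequalities, and the third is \eqref{up}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{C:final}}]
In the stated cases (S) holds. By Propositions~\ref{P:ker} and~\ref{P:MB}, every
least-energy solution satisfies (MB) when $R$ is large.

Suppose that there are solutions $\psi_n$ of \eqref{ell} with
$d_J<J(\psi_n)\to d_J$. They are bounded, because
$J(\psi_n)=(\frac12-\frac1q)\|\psi_n\|^2$. Since $\psi_n=\cq N(\psi_n)$ and $N$ is
compact, a subsequence converges to a least-energy solution. Then \eqref{GI} gives
$J(\psi_n)\le d_J$ for large $n$ in this subsequence, a contradiction. So, for
some $\delta_0>0$, $J$ has no critical value in $(d_J,d_J+\delta_0)$.

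If $v_0\in\mathcal X$ and $J(v_0)<d_J+\delta_0$, the profile given by
Theorem~\ref{T:ap} must therefore have least energy. Theorems~\ref{T:MB}
and~\ref{T:opt} complete the proof.
\end{proof}

\end{document}
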